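\documentclass[11pt]{amsart}
\usepackage[hmargin=2.3cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\id}{id}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
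\newtheorem{remark}[theorem]{Remark}

\title{The stable congruence subgroup problem for $\Aut(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent We show that the stable congruence subgroup problem for automorphism groups of free groups has a negative answer, and that Galatius' theorem on stable cohomology fails for the system of congruence quotients. In fixed rank, we exhibit explicit subgroups of finite index which are not congruence subgroups, provided that primitive pairs of some free group of rank at least five are dense among those of its profinite completion.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $F_n$ be the free group with basis $x_1,\ldots,x_n$, and let $\Aut(F_\infty)$ denote the union of the groups $\Aut(F_n)$. For a finite group $G$, the \textit{principal congruence subgroup of level $G$} is the kernel $\Gamma_n(G)$ of the action of $\Aut(F_n)$ on $\Hom(F_n,G)$. We write
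$$Q_n(G):=\Aut(F_n)/\Gamma_n(G),\qquad \Gamma_\infty(G):=\bigcup_n\Gamma_n(G).$$
A subgroup containing some $\Gamma_n(G)$ is a \textit{congruence subgroup}, and the congruence subgroup problem asks whether every subgroup of finite index is one. The answer is positive for $n=2$, by a theorem of Asada \cite{Asa} (see also \cite{BER,BL}). For $n\ge 3$ the problem is open.

Much more is known about $\Aut(F_n)$ when $n$ is allowed to grow. Galatius \cite{Gal} identified its stable cohomology with that of the symmetric groups. The stable rational cohomology with coefficients in tensor powers of $H_1(F_n)$ and of its dual was determined by Djament--Vespa \cite{DV}, Randal-Williams \cite{RW} and, for mixed tensors, Lindell \cite{Lin}. In this paper we ask whether the congruence quotients give a faithful picture of the stable group and its cohomology.

The model is the linear case. By the theorem of Mennicke and Bass--Lazard--Serre, the level $m$ subgroup of $\SL_\infty(\bZ)$ is normally generated by elementary matrices of level $m$ (see \cite{BMS}). Accordingly, let $E(G)\subseteq\Gamma_\infty(G)$ be the normal closure in $\Aut(F_\infty)$ of the transvections $x_1\mapsto wx_1$, where $w$ is a word in $x_2,x_3,\ldots$ which is a law of $G$. By the \textit{stable congruence subgroup problem} we mean the question whether each $E(G)$ contains $\Gamma_\infty(G')$ for some finite group $G'$. Our main theorem answers it.

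\begin{mainthm}\label{thm:A}
Let $G_0:=(\bZ[i]/8)\rtimes\langle i\rangle$. There is no finite group $G$ such that $\Gamma_\infty(G)\subseteq E(G_0)$.

More precisely, there are normal subgroups $\Delta_n$ of finite index in $\Aut(F_n)$ with
$$\Delta_{n+1}\cap\Aut(F_n)=\Delta_n,\qquad E(G_0)\cap \Aut(F_n)\subseteq\Delta_n\subseteq\Gamma_n(G_0),$$
such that $\Gamma_n(G_0)/\Delta_n$ is abelian of exponent dividing $4$, and such that for every finite group $G$ there is an $n_0$ for which the image of $\Gamma_n(G)$ in $\Aut(F_n)/\Delta_n$ has order at least $2^{\lfloor n/n_0\rfloor}$.
\end{mainthm}

\noindent The obstruction is a class in the second cohomology of a congruence quotient, with twisted coefficients, which dies on $\Aut(F_n)$ but stably survives at every level. The same thing happens in higher degree with constant coefficients.

\begin{mainthm}\label{thm:B}
Let $p$ be an odd prime and let $q\equiv 1\pmod p$ be a prime. There is a class $s\in H^{2p-1}(\GL_\infty(\bF_q);\bF_p)$ whose pullback to $\Aut(F_\infty)$ is zero, but whose pullback to $Q_n(G)$ is nonzero for every finite group $G$ of order divisible by $q$ and all $n$ sufficiently large in terms of $G$.
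\end{mainthm}

\noindent These theorems do not settle the congruence subgroup problem in any fixed rank, since the rank we need grows with $G$. That dependence enters the proofs at one point only, which we can isolate. Consider the following statement about Nielsen equivalence.
\begin{itemize}
\item[$(P_{m,N})$] For every finite group and any two generating tuples $(g_1,\ldots,g_N)$ and $(g_1',\ldots,g_N')$ of it, the first is Nielsen equivalent to a tuple beginning with $g_1',\ldots,g_m'$.
\end{itemize}
Equivalently, the primitive $m$-tuples of $F_N$ are dense among those of the free profinite group $\widehat F_N$. We do not know whether this holds for $N\gg m$.

\begin{mainthm}\label{thm:C}
Let $N\ge 5$.
\begin{enumerate}[(i)]
\item If $(P_{2,N})$ holds, then $\Delta_n$ is not a congruence subgroup for any $n\ge 3N-4$.
\item If $(P_{1,N})$ holds and $n\ge 4N-3$, then $\Aut(F_n)$ either fails the congruence subgroup property or is not good in the sense of Serre.
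\end{enumerate}
\end{mainthm}

\subsection{Some relations to other results}

\subsubsection{Metaplectic kernels} Grunewald and Lubotzky \cite{GL} showed that subgroups of finite index in $\Aut(F_n)$ map onto many arithmetic groups, including special linear groups over cyclotomic rings. These have non-congruence subgroups by Bass--Milnor--Serre \cite{BMS}, and $\Delta_n$ is obtained by pulling such subgroups back. That alone proves nothing: $\SL_2(\bZ)$ has many non-congruence subgroups, and by Asada's theorem they all pull back to congruence subgroups of $\Aut(F_2)$. The content of Theorem \ref{thm:A} is that no finite group, however complicated, accounts for $\Delta_n$ in all ranks. Algebraic $K$-theory also appears in Ben-Ezra's work on the congruence subgroup problem for free metabelian groups \cite{Ben}.

\subsubsection{Lifting automorphisms} An automorphism of a relatively free group is usually not induced by an automorphism of the free group, even after stabilization. There are obstructions of determinant type, as in \cite{LM}, and of trace type, as in \cite{Dar}. Our main tool, Theorem \ref{thm:lifting}, says that for the variety generated by a finite group every obstruction can be moved onto new generators. For nilpotent varieties a lifting property of this kind is due to Bryant and Macedo\'nska \cite{BM}. Our treatment of nonabelian chief factors uses $3$-cycles in the manner of Gilman \cite{Gil}.

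\subsection{Overview of the paper} Section \ref{sec:prel} collects what we need about generating tuples and about $K_2$. In Section \ref{sec:delta} we define $\Delta_n$ and state the lifting theorem. The proof of Theorem \ref{thm:A} then runs as follows.
\begin{enumerate}[I.]\itemsep0.4em
\item We choose an automorphism $a$ of a finite relatively free quotient of $F_2$, whose Jacobian at a character of order four has determinant $1+2i$.
\item We lift $a$ to an automorphism of a larger free group, with no control over its effect on the new generators.
\item We do this three times, with three disjoint sets of new generators. In the ratios of the three lifts $a$ cancels, and the ratios commute in $Q_n(G)$.
\item We show that their commutator has the Steinberg symbol $\{1+2i,-1\}\neq 1$ as an invariant, and so lies outside $\Delta_n$.
\end{enumerate}
Steps I, III and IV are carried out in Section \ref{sec:proofs}, together with the proofs of Theorems \ref{thm:B} and \ref{thm:C}. Step II is the longest and occupies Section \ref{sec:lifting}.

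\section{Preliminaries}\label{sec:prel}

\subsection{Conventions}
\begin{itemize}
\item Free groups are finitely generated, and automorphisms are composed as functions. An automorphism of a free factor is extended by the identity on the remaining generators.
\item For a free group $F$ and a finite group $G$, we let $V_G(F)$ be the intersection of the kernels of all homomorphisms $F\to G$, and put $F^G:=F/V_G(F)$. This is a finite relatively free group, so any generating tuple of length $\operatorname{rank}F$ is the image of the basis under an automorphism. The group $Q_n(G)$ is the image of $\Aut(F_n)$ in $\Aut(F_n^G)$.
\item Fox derivatives are left derivatives: $\partial(gh)=\partial g+g\,\partial h$.
\item We write $\cO:=\bZ[i]$, $R:=\cO/8\cO$ and $\mu_4:=\cO^\times$, so that $G_0=R\rtimes\mu_4$.
\end{itemize}

\subsection{Lifting generators} We use the following relative form of a lemma of Gasch\"utz \cite{Gas}.

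\begin{lemma}\label{lem:gaschutz}
Let $P$ be a finite group which is generated by a subset $S$ together with $k$ further elements, and let $N$ be a normal subgroup. Then any $k$ elements which generate $P/N$ together with $S$ can be lifted to elements which generate $P$ together with $S$.
\end{lemma}

\begin{proof}
If $S\subseteq H\le P$ and $HN=P$, the number of lifts of such a $k$-tuple to $H$ is $|H\cap N|^k$. By induction on $|H|$, the number of lifts which generate $H$ together with $S$ is therefore independent of the tuple. For $H=P$ it is positive for some tuple.
\end{proof}

\subsection{Steinberg symbols} Let $\Lambda$ be a commutative ring. For commuting matrices $A,B$ in the stable elementary group $E(\Lambda)$, let $A\star B\in K_2(\Lambda)$ be the commutator of lifts to the Steinberg group $\St(\Lambda)$. We recall from \cite[\S\S 8--9]{Mil} that $\star$ is multiplicative in each variable, that the symbol
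$$\{u,v\}:=\diag(u,u^{-1},1)\star\diag(v,1,v^{-1})$$
satisfies $\{u,-u\}=1$, and that $\diag(u_j)\star\diag(v_j)=\prod_j\{u_j,v_j\}$ for diagonal matrices of determinant one.

\begin{proposition}\label{prop:K2}
We have $K_2(\cO)=1$ and $K_2(R)\cong\mu_4$. The element $\{1+2i,-1\}\in K_2(R)$ is nontrivial.
\end{proposition}

\begin{proof}
The first statement is due to Tate \cite{Tat}. By Dennis and Stein \cite{DS}, $K_2(\bZ_2[i])$ is the kernel of the tame symbol on $K_2(\bQ_2(i))$, which here is the whole group, and its quotient $K_2(R)$ is cyclic of order four. By Moore's theorem \cite[Appendix]{Mil}, the quartic Hilbert symbol $K_2(\bQ_2(i))\to\mu_4$ has divisible kernel. It therefore induces an isomorphism $K_2(R)\cong\mu_4$.

The element $1+2i$ is a prime of norm $5$. The quartic Hilbert symbol of the pair $(1+2i,i)$ is $i^{\pm1}$ at this prime, and is trivial at the other odd primes and at infinity. By Hilbert reciprocity it has order four at the prime above $2$. Hence $\{1+2i,-1\}=\{1+2i,i\}^2\ne1$.
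\end{proof}

\noindent In the next lemma matrices are divided into blocks of sizes $m,k,k,k$. We let $U$ be the abelian group of matrices which differ from the identity only in the last three blocks of the first block column.

\begin{lemma}\label{lem:star}
Let $k\ge3$ and $D\in\GL_k(R)$. Put $D_1:=\diag(1,D,D^{-1},1)$ and $D_2:=\diag(1,D,1,D^{-1})$. If $A_1\in UD_1$ and $A_2\in UD_2$ commute, then $A_1\star A_2=\{\det D,-1\}$.
\end{lemma}

\begin{proof}
The Steinberg generators $x_{ab}(c)$ with $a>m\ge b$ generate a subgroup $\tilde U$ which maps isomorphically to $U$. By the Whitehead lemma, $D_1$ and $D_2$ have lifts which are words in the $x_{ab}(c)$ with $m<a,b\le m+3k$, and these normalize $\tilde U$. So $A_1\star A_2$ and $D_1\star D_2$ differ by an element of $\tilde U\cap K_2(R)=1$.

We can now drop the first block. The ring homomorphism $\bZ[t^{\pm1}]\to M_k(R)$ with $t\mapsto D$ induces a homomorphism $E(\bZ[t^{\pm1}])\to E(R)$. This lifts to the universal central extensions, and so respects $\star$. The relation $\{t,-t\}=1$ then gives
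$$D_1\star D_2=(D_1\star \varepsilon)^{-1},\qquad \varepsilon:=\diag(-1_k,1_k,-1_k).$$
The map $-\star\varepsilon$ is a homomorphism from the centralizer of $\varepsilon$ to an abelian group. It kills $\SL_k(R)\times\SL_k(R)\times1$, which is perfect because $R$ is local. We may thus replace $D$ by $\diag(\det D,1,\ldots,1)$. The formula for diagonal matrices gives $\{\det D,-1\}$, which is its own inverse.
\end{proof}

\section{Jacobians and lifts of automorphisms}\label{sec:delta}

\subsection{The subgroups $\Delta_n$} For a character $\chi:F_n\to\mu_4$, evaluation on the basis identifies the cocycles $Z^1(F_n;\cO_\chi)$ with $\cO^n$. For $\phi\in\Aut(F_n)$, the map $z\mapsto z\circ\phi$ has matrix
$$J_\chi(\phi):=\bigl(\chi(\partial\phi(x_j)/\partial x_k)\bigr)_{j,k}\in\GL_n(\cO),$$
and we have the chain rule $J_\chi(\phi\psi)=J_{\chi\phi}(\psi)J_\chi(\phi)$.

A homomorphism $F_n\to G_0$ is a character $\chi$ together with a cocycle with values in $R_\chi$. This has two consequences. First, $\Gamma_n(G_0)$ consists of those $\phi$ with $\chi\phi=\chi$ and $J_\chi(\phi)\equiv1\pmod 8$ for all $\chi$. Such a matrix has determinant one. Second, if $G_0\le G$, the reduction $\bar J_\chi\in\GL_n(R)$ is defined for every automorphism of $F_n^G$, whether or not it comes from $\Aut(F_n)$.

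Since $\cO$ is Euclidean and $K_2(\cO)=1$, we have $\SL_\infty(\cO)=\St(\cO)$. We get a homomorphism
$$\sigma:\SL_\infty(\cO)\to\St(R)$$
which lifts reduction modulo $8$.

\begin{definition}
Let $\kappa_\chi:\Gamma_n(G_0)\to K_2(R)$ be the homomorphism $\phi\mapsto\sigma(J_\chi(\phi))$. We define
$$\Delta_n:=\bigcap_{\chi:F_n\to\mu_4}\ker\kappa_\chi.$$
\end{definition}

\begin{proposition}\label{prop:delta}
The subgroup $\Delta_n$ is normal and of finite index in $\Aut(F_n)$, and $\Gamma_n(G_0)/\Delta_n$ is abelian of exponent dividing $4$. Moreover $\Delta_{n+1}\cap\Aut(F_n)=\Delta_n$ and $E(G_0)\subseteq\bigcup_n\Delta_n$.
\end{proposition}

\begin{proof}
The quotient $\Gamma_n(G_0)/\Delta_n$ embeds in a finite product of copies of $\mu_4$. By the chain rule, $J_\chi(\psi\phi\psi^{-1})$ is conjugate to $J_{\chi\psi}(\phi)$ in $\GL_n(\cO)$, hence in $\SL_\infty(\cO)$. As $K_2(R)$ is central, $\kappa_\chi(\psi\phi\psi^{-1})=\kappa_{\chi\psi}(\phi)$, so $\Delta_n$ is normal. Stabilizing $\phi$ stabilizes its Jacobians, which gives the compatibility.

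If $w$ is a law of $G_0$, then $\chi(\partial w/\partial x_k)\in8\cO$ for all $k$ and $\chi$. So the Jacobians of $x_1\mapsto wx_1$ are products of matrices $e_{1k}(8c)$, which $\sigma$ kills.
\end{proof}

\subsection{Lifting with extra generators}

\begin{definition}
Let $F$ be free and $a\in\Aut(F^G)$. A \textit{lift} of $a$ consists of a free group $T$ and an automorphism $\theta$ of $F*T$ such that $\theta(y)=a(y)$ in $(F*T)^G$ for all $y\in F$.
\end{definition}

\noindent Here $F^G$ is regarded as a retract of $(F*T)^G$. Nothing is required of $\theta$ on $T$.

\begin{theorem}\label{thm:lifting}
For every finite group $G$ and every free group $F$, every automorphism of $F^G$ has a lift.
\end{theorem}

\noindent We postpone the proof to Section \ref{sec:lifting} and assume the theorem in the next section.

\section{Commuting elements in congruence quotients}\label{sec:proofs}

\subsection{Idea of proof} The Jacobian of an automorphism of a free group has determinant in $\mu_4$. If the Jacobian of $a$ has some other determinant, a lift must compensate for it on the new generators. The next lemma removes $a$ and keeps the compensating parts.

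\begin{lemma}\label{lem:copies}
Let $\theta\in\Aut(F*T)$ be a lift of $a\in\Aut(F^G)$. Let $F':=F*T_0*\cdots*T_l$, where the $T_j$ are copies of $T$, and let $\theta_j$ be the copy of $\theta$ on $F*T_j$. In $\Aut(F'^G)$ put $r_j:=\theta_ja^{-1}$. Then:
\begin{enumerate}[(i)]
\item $r_j$ fixes $F$ and each $T_k$ with $k\neq j$ pointwise, and maps $T_j$ into the image of $F*T_j$;
\item the $r_j$ commute with each other;
\item $r_jr_k^{-1}$ is induced by $\theta_j\theta_k^{-1}\in\Aut(F')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (iii) are immediate from the definitions. By (i), both $r_jr_k$ and $r_kr_j$ agree with $r_j$ on $T_j$, agree with $r_k$ on $T_k$, and fix the other generators.
\end{proof}

\subsection{Step 1: An automorphism with a large determinant} Let $F$ have basis $x,y$, and define $\chi:F\to\mu_4$ by $\chi(x)=i$ and $\chi(y)=1$. Put $u:=1+2i\in R^\times$.

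\begin{lemma}\label{lem:a}
If $G_0\le G$, there is an $a\in\Aut(F^G)$ with $\chi a=\chi$ and $\bar J_\chi(a)=\diag(1,u)$.
\end{lemma}

\begin{proof}
Let $z_1,z_2$ be the standard basis of $Z^1(F;R_\chi)$, and consider the homomorphisms
$$\rho:=(z_1,z_2,\chi),\quad \rho':=(z_1,uz_2,\chi):\ F^G\to R^2\rtimes\mu_4.$$
They agree on $x$. The conjugates of $\rho(y)$ by powers of $\rho(x)$ generate $0\oplus R$, and so do those of $\rho'(y)$. Thus $\rho$ and $\rho'$ have the same image. By Lemma \ref{lem:gaschutz}, the pair $(\rho'(x),\rho'(y))$ lifts along $\rho$ to a generating pair of $F^G$. This defines an automorphism $a$ with $\rho a=\rho'$.
\end{proof}

\subsection{Step 2: Proof of Theorem A}

\begin{proposition}\label{prop:witness}
Let $G_0\le G$. Suppose that the automorphism of Lemma \ref{lem:a} has a lift with $T$ of rank $k\ge3$, and put $n_0:=3k+2$. Then there are $\phi\in\Gamma_{n_0}(G)$ and $\chi:F_{n_0}\to\mu_4$ with $\kappa_\chi(\phi)\ne1$.
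\end{proposition}

\begin{proof}
Extend $\chi$ trivially over $T$ and its copies. The character $\chi\theta$ agrees with $\chi$ on $F$. After precomposing $\theta$ with an automorphism which multiplies each basis element of $T$ by a suitable power of $x$, we may assume that $\chi\theta=\chi$.

Apply Lemma \ref{lem:copies} with three copies of $T$, and put
$$h_1:=\theta_0\theta_1^{-1},\qquad h_2:=\theta_0\theta_2^{-1},\qquad \phi:=[h_1,h_2].$$
By parts (ii) and (iii) of the lemma, $\phi\in\Gamma_{n_0}(G)$. The $h_j$ fix $\chi$ and their Jacobians have determinant one, so the chain rule gives
$$\kappa_\chi(\phi)=\bigl(\bar J_\chi(h_1)\star\bar J_\chi(h_2)\bigr)^{\pm1}.$$

By part (i), $\bar J_\chi(r_j)$ changes only the coordinates of a cocycle $z$ which belong to $T_j$. It replaces them by $Bz|_F+Dz|_{T_j}$, for matrices $B$ and $D$ independent of $j$. Hence $\bar J_\chi(h_j)\in UD_j$, in the notation of Lemma \ref{lem:star}. Taking determinants in $\theta_j=r_ja$ shows that $\det D=\zeta u^{-1}$, where $\zeta=\det J_\chi(\theta)\in\mu_4$. The symbol $\{\zeta,-1\}$ is trivial, because it comes from $K_2(\cO)$. By Lemma \ref{lem:star} and Proposition \ref{prop:K2},
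\[
\kappa_\chi(\phi)=\{u,-1\}\ne1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
In view of Proposition \ref{prop:delta}, it suffices to prove the lower bound. Replacing $G$ by $G\times G_0$, we may assume $G_0\le G$. Theorem \ref{thm:lifting} and Proposition \ref{prop:witness} then provide $n_0$, $\phi$ and $\chi$.

For the trivial character, $J_1(\phi)$ lies in the level $8$ subgroup of $\SL_\infty(\bZ)$. This subgroup is normally generated by elementary matrices of level $8$, so $\kappa_1(\phi)=1$. Now place copies of $\phi$ on $\lfloor n/n_0\rfloor$ disjoint blocks of generators of $F_n$. The character which is $\chi$ on one block and trivial elsewhere detects the copy on that block and no other. So the products of subsets of these copies are distinct modulo $\Delta_n$.
\end{proof}

\begin{remark}
In cohomological terms, the pullback of the extension $\St(R)\to\SL_\infty(R)$ splits over the group of automorphisms which fix $\chi$ and have $\det J_\chi=1$. The commuting images of $h_1$ and $h_2$ show that it does not split over the image of that group in $Q_{n_0}(G)$.
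\end{remark}

\subsection{Step 3: Proofs of Theorems B and C}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The ring $H^*(\bF_q^\times;\bF_p)$ is generated by classes $\eta$ and $\xi$ of degrees $1$ and $2$. By Quillen \cite{Qui}, restriction identifies $H^*(\GL_n(\bF_q);\bF_p)$ with the $\Sigma_n$-invariants in the cohomology of the diagonal torus. The invariants $\sum_j\eta_j\xi_j^{p-1}$ are compatible as $n$ varies, and define our class $s$.

By Galatius \cite{Gal}, $H^{2p-1}(\Aut(F_\infty);\bF_p)\cong H^{2p-1}(\Sigma_\infty;\bF_p)$. This group is zero: below degree $4p-5$, the reduced cohomology of $\Sigma_\infty$ lies in degrees $2p-3$ and $2p-2$ \cite{Nak}.

Choose an integer $\lambda$ which is prime to $|G|$ and generates $\bF_q^\times$. Let $F=\langle x\rangle$, and let $\theta$ be a lift of the automorphism $x\mapsto x^\lambda$ of $F^G$. Apply Lemma \ref{lem:copies} with copies $T_0,\ldots,T_p$, and let $n$ be the rank of $F'$. The element
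$$h:=\prod_{j=1}^p r_jr_0^{-1}$$
lies in $Q_n(G)$. It commutes with the cyclic permutation $c$ of $T_1,\ldots,T_p$, so we get a homomorphism $\bZ\times\bZ/p\to Q_n(G)$. We show that $s$ pulls back nontrivially along it.

Let $\omega\in\bF_q^\times$ have order $p$, and let $W_j$ be the $\omega^j$-eigenspace of $c$ on $H_1(F';\bF_q)$. The centralizer of $c$ is $Z=\prod_j\GL(W_j)$. Pull $s$ back to $Z\times\langle c\rangle$ and take its K\"unneth component in $H^1(Z)\otimes H^{2p-2}(\langle c\rangle)$. This is a homomorphism $Z\to\bF_p$, so it is determined by its values on a maximal split torus. By the definition of $s$ it is, up to a nonzero scalar,
$$g\mapsto\sum_{j=0}^{p-1}j^{p-1}\eta(\det g|_{W_j})=\sum_{j=1}^{p-1}\eta(\det g|_{W_j}).$$

On the quotient of $H_1(F';\bF_q)$ by $H_1(F*T_0;\bF_q)$, the element $h$ acts by the same matrix $D$ on each of the $p$ blocks. Since $\theta$ has determinant $\pm1$, we have $\det D=\pm\lambda^{-1}$. For $j\ne0$ the space $W_j$ maps isomorphically to the corresponding eigenspace of this quotient, so $\det h|_{W_j}=\pm\lambda^{-1}$. The value at $h$ is thus $-(p-1)\eta(\lambda)\ne0$. For larger $n$ the claim follows by restriction.
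\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $a\in\Aut(F_m^G)$. Apply $(P_{m,N})$ to the group $F_N^G$, its standard generators, and their images under $a$. This gives a lift of $a$ with $T$ of rank $N-m$, for every $G$.

For $m=2$, Proposition \ref{prop:witness} shows that $\Delta_n$ contains no $\Gamma_n(G)$ when $n\ge3N-4$. For $m=1$, the preceding proof with $p=3$ and $q=7$ gives, for each $n\ge4N-3$, a nonzero element of $\operatorname{colim}_GH^5(Q_n(G);\bF_3)$ which vanishes on $\Aut(F_n)$. If the congruence subgroup property holds, this colimit is the continuous cohomology of the profinite completion, so $\Aut(F_n)$ is not good.
\end{proof}

\section{Lifting automorphisms of finite relatively free groups}\label{sec:lifting}

\noindent We now prove Theorem \ref{thm:lifting}. We build up the variety generated by $G$ one finite group at a time, and distinguish three cases according to the minimal normal subgroup of the group being added.

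\subsection{Reduction to a single layer} Call a finite group \textit{affine} if it has the form $M\rtimes Q$, with $M$ a faithful simple $Q$-module. List the groups of order at most $|G|$ in the variety generated by $G$ by increasing order. Among groups of equal order, put the affine ones first. The product of all groups on the list has the same laws as $G$. We prove the theorem for the product of each initial segment of the list, by induction, starting from the trivial group.

Let $L$ be the next group on the list. Write $N(F)$ for the verbal subgroup defined by the groups before $L$, and put $V(F):=N(F)\cap V_L(F)$. We may assume that $L$ is not in the variety generated by the earlier groups, since otherwise $V=N$. All proper subgroups and proper quotients of $L$ are earlier on the list. It follows that $L$ has a unique minimal normal subgroup $M$, and that for $\rho:F\to L$,
\begin{equation}\label{eq:layer}
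\rho(N(F))=\begin{cases}M&\text{if $\rho$ is surjective},\\ 1&\text{otherwise}.\end{cases}
\end{equation}
Put $d:=|L|$. We call an automorphism of $F$ or of $F/V(F)$ \textit{small} if it is the identity modulo $N(F)$.

\begin{proposition}\label{prop:small}
Let $e$ be a small automorphism of $F/V(F)$. There are a free group $T$ and a small automorphism $\theta$ of $F*T$ such that $(\rho\theta)|_F=(\rho|_F)e$ for all $\rho:F*T\to L$. In particular, $\theta$ is a lift of $e$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:lifting}, assuming Proposition \ref{prop:small}]
Let $a\in\Aut(F/V(F))$. By induction there is an automorphism $\theta$ of some $F'=F*T$ which agrees with $a$ on $F$ modulo $N(F')$. The automorphism $b:=\theta^{-1}a$ of $F'/V(F')$ fixes $F$ modulo $N(F')$. By Lemma \ref{lem:gaschutz}, the basis of $T$ can be changed by elements of $N(F')$ so as to generate $F'/V(F')$ together with $b(F)$. This defines a small automorphism $e$ of $F'/V(F')$ which agrees with $b$ on $F$. If $\theta'$ is a lift of $e$, then $\theta\theta'$ is a lift of $a$.
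\end{proof}

\subsection{Proof of Proposition \ref{prop:small}}

\subsubsection{The case where $M$ is abelian and $L$ is not affine} Let $\ell$ be the exponent of $M$, a prime. The affine group $M\rtimes(L/C_L(M))$ is a quotient of $L\times_{L/M}L$ and has order at most $d$, so it is earlier on the list. Thus, for any $\rho:F\to L$, every cocycle $F\to M$ vanishes on $N(F)$. Homomorphisms to $L$ which agree modulo $M$ therefore agree on $N(F)$. In particular, small automorphisms act trivially on $N(F)/V(F)$.

Adjoin new generators to $F$ as they are needed, and let $\cN$ be the union of the groups $N(F*T)/V(F*T)$. This is an $\bF_\ell$-vector space, written additively, on which words act by conjugation. Fix a basis element $y$ of $F$. Let $I\subseteq\cN$ consist of those $n$ for which some small automorphism of some $F*T$ sends $y$ to $ny$ modulo $V(F*T)$ and fixes the other basis elements of $F$. Since small automorphisms act trivially on $\cN$, the set $I$ is a subgroup. For the same reason it suffices to prove that $I=\cN$, as we can then realize $e$ one basis element at a time.

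For a word $g$ not involving $y$, let $n^g$ be obtained from $n$ by substituting $g^{-1}y$ for $y$. If $t$ is a new generator which does not occur in $n$, then
\begin{equation}\label{eq:fox}
\frac{\partial g}{\partial t}\cdot n^g\in I.
\end{equation}
To see this, let $\delta$ be the small automorphism $t\mapsto nt$ and let $\psi$ be $y\mapsto g^{-1}y$. Modulo $V$ we have $\delta(g)=(\frac{\partial g}{\partial t}\cdot n)g$, and hence $\psi\delta\psi^{-1}(y)=(\frac{\partial g}{\partial t}\cdot n^g)y$.

\begin{lemma}\label{lem:step}
Let $n\in\cN$ and $q\ge1$. Any finite set of generators other than $y$ can be enlarged to another such set, generating a free group $A$, so that
$$n\equiv\sum_{g\in A}r_g\cdot n^g\pmod I.$$
Here the sum is finite, and each $r_g\in\bF_\ell[A]$ annihilates all simple $\bF_\ell[A]$-modules on which the image of $A$ has order $q$.
\end{lemma}

\begin{proof}
Add the generators other than $y$ which occur in $n$, and then $d$ disjoint sets of $q+1$ new generators each. Let $X$ run over the finitely many isomorphism classes of simple modules in the statement. Let $Q_X$ and $B_X$ be the images of $A$ and $\bF_\ell[A]$ in $\End(X)$. Let $A_X$ be the image of the Magnus homomorphism
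$$A\to B_X^{\operatorname{rank}A}\rtimes Q_X,\qquad g\mapsto\bigl((\partial g/\partial t)_t,\,g\bigr).$$

Fix $X$, and let $K$ be the kernel of $A\to Q_X\times\prod_{X'\ne X}A_{X'}$. In the $j$th new set, choose distinct generators $t_j,t_j'$ with the same image in $Q_X$. The map
$$(\partial/\partial t_1,\ldots,\partial/\partial t_d):\ker(A\to Q_X)\to B_X^d$$
is an $A$-equivariant homomorphism. It is surjective, since it sends the elements $t_jt_j'^{-1}$ to the standard basis.

We claim that it is still surjective on $K$. Otherwise, as $B_X$ is a sum of copies of $X$, the module $X$ would be a quotient of $\ker(A\to Q_X)/K$. It would then be $A$-isomorphic to a chief factor of some $A_{X'}$ with $X'\ne X$. Such a factor is either $X'$ or a chief factor of $Q_{X'}$. But $A$ acts on an abelian chief factor of $Q_{X'}$ through a group of order less than $q$. This proves the claim.

Take a finite quotient of $A$ through which all the Magnus homomorphisms above and all homomorphisms $A\to L$ factor. A Sylow $\ell$-subgroup of the image of $K$ still maps onto $B_X^d$. So there are $g_1,\ldots,g_d\in K$ with $\partial g_j/\partial t_k=\delta_{jk}$ in $B_X$, whose images under any $\rho:A\to L$ generate an $\ell$-group. The $d$th power of the augmentation ideal of that group is zero, so $\prod_j(1-\rho(g_j))=0$ in $\bF_\ell[L]$. Write $g_S$ for the ordered product of the $g_j$ with $j\in S$. For a fixed homomorphism to $L$, the image of $n^g$ depends only on the image of $g$, and we conclude that
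$$n=\sum_{\emptyset\ne S\subseteq\{1,\ldots,d\}}(-1)^{|S|+1}n^{g_S}.$$

The element $\partial g_S/\partial t_{\min S}$ acts as $1$ on $X$ and as $0$ on every other $X'$. Choose $e_X\in\bF_\ell[A]$ with the same property. By \eqref{eq:fox},
$$e_X\cdot n\equiv\sum_{S\ne\emptyset}(-1)^{|S|+1}\Bigl(e_X-\frac{\partial g_S}{\partial t_{\min S}}\Bigr)\cdot n^{g_S}\pmod I.$$
The lemma follows by writing $n=(1-\sum_Xe_X)\cdot n+\sum_Xe_X\cdot n$.
\end{proof}

\noindent Given $n\in\cN$, apply the lemma $d^3$ times, each time to the whole right hand side of the previous application. Let $q$ run cyclically through $1,\ldots,d$, and take the free groups to be increasing, $A_1\subseteq A_2\subseteq\cdots$. Substitution for $y$ does not affect the coefficients. So $n$ is congruent modulo $I$ to a sum of terms
$$r_{d^3}\cdots r_2r_1\cdot n',\qquad n'\in\cN,\quad r_k\in\bF_\ell[A_k],$$
where $r_k$ has the annihilation property of the $k$th step.

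Let $\rho$ be a homomorphism to $L$. The increasing sequence $\rho(A_k)$ takes at most $d$ values, so it equals one subgroup $H$ for $d^2$ consecutive indices. A product of $d$ consecutive elements $\rho(r_k)$ in this range annihilates every simple $\bF_\ell[H]$-module, and thus lies in the radical. The $d$th power of the radical is zero. Hence $\rho$ kills every term. As $\rho$ was arbitrary, the terms are zero in $\cN$, and $n\in I$. This finishes the first case.

\subsubsection{The case where $L=M\rtimes Q$ is affine} For a free group $A$, call an $A$-module \textit{relevant} if it is the pullback $X$ of $M$ along a surjection $\pi:A\to Q$. The word \textit{linear} will refer to the field $\End_A(X)=\End_Q(M)$. Let $Z_0(A;X)\subseteq Z^1(A;X)$ consist of the cocycles vanishing on $\ker\pi$. The surjections $A\to L$ are the pairs $(z,\pi)$ with $z\notin Z_0$. By \eqref{eq:layer}, a cocycle vanishes on $N(A)$ if and only if it lies in $Z_0$.

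Choose a basis of $Z^1/Z_0$ for each isomorphism class of relevant modules. These bases define an $A$-equivariant homomorphism from $N(A)$ to a semisimple module. It is surjective, since otherwise a nontrivial linear combination of one of the bases would vanish on $N(A)$. This proves the following.
\begin{itemize}
\item[$(*)$] If $X$ is relevant and $\lambda:Z^1(A;X)\to X$ is linear and vanishes on $Z_0$, there is an $n\in N(A)$ with $z(n)=\lambda(z)$ for all $z$, on which all cocycles with values in relevant modules $X'\not\cong X$ vanish.
\end{itemize}

\begin{lemma}\label{lem:transvection}
Let $F'=A*\langle b\rangle*\langle c\rangle$, and let $X$ be a relevant $F'$-module with $\pi(A)=Q$ and $\pi(c)=1$. Let $\lambda:Z^1(A;X)\to X$ be linear and vanish on $Z_0$. There is a small automorphism of $F'$ which acts on $Z^1(F';X)$ by adding $\lambda(z|_A)$ to $z(b)$ and keeping $z|_A$ and $z(c)$ fixed, and which acts trivially on $Z^1(F';X')$ for all relevant $X'\not\cong X$.
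\end{lemma}

\begin{proof}
Use $(*)$ to choose $n_1\in N(A*\langle c\rangle)$ for the map $z\mapsto z(c)$, and $n_2\in N(A*\langle b\rangle)$ for the map $z\mapsto\lambda(z|_A)$. Let $\alpha$ be $b\mapsto n_1b$ and let $\beta$ be $c\mapsto n_2c$. Their commutator, taken in the appropriate order, acts on $Z^1(F';X)$ as required.

Suppose that $\alpha$ and $\beta$ both act nontrivially on $Z^1(F';X')$. Then $X'$ is isomorphic to $X$ over $A*\langle c\rangle$ and over $A*\langle b\rangle$. The two isomorphisms differ by an element of $\End_A(X)=\End_{F'}(X)$, so $X'\cong X$ over $F'$. For all other $X'$ the commutator therefore acts trivially.
\end{proof}

\noindent Let $F$ have basis $y_1,\ldots,y_m$, let $T$ have basis $t_1,\ldots,t_m,c,f$, and put $F':=F*T$. Consider a relevant $F'$-module $X$ with $\pi(F)=Q$. After multiplying the basis elements of $T$ by elements of $F$, we may assume that $\pi(T)=1$. For $z\in Z^1(F';X)$ put
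$$v:=(z(y_j))_j,\qquad w:=(z(t_j))_j\in X^m.$$
The automorphism $e^{-1}$ acts on $v$ by an invertible linear map $1+\nu$, where $\nu$ vanishes on $Z_0(F;X)$.

Lemma \ref{lem:transvection} with $b=t_j$ realizes the operation $(v,w)\mapsto(v,w+\nu v)$. It also realizes $(v,w)\mapsto(v+Cw,w)$ for every linear $C$. For this we take $b=y_j$, in the basis where $f$ is replaced by $fy_j$, so that $\pi(A)=Q$. Now perform the three operations
$$v\mapsto v+w,\qquad w\mapsto w+\nu v,\qquad v\mapsto v-(1+\nu)^{-1}w$$
in this order. The final value of $v$ is
$$v+w-(1+\nu)^{-1}\bigl((1+\nu)w+\nu v\bigr)=(1+\nu)^{-1}v,$$
which is the effect of $e$.

Let $\theta$ be the product of these automorphisms over the isomorphism classes of such $X$. It has the required effect on each $\rho=(z,\pi)$ with $\pi(F)=Q$. If $\pi(F)\ne Q$, then $\theta$ fixes $\rho$ and $e$ fixes $\rho|_F$. This finishes the second case.

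\subsubsection{The case where $M$ is nonabelian} Let $T$ have rank $k\ge5d$, so large that $|M|^k$ is divisible by the full power in $|\Aut(L)|$ of each prime dividing $|M|$. Put $F':=F*T$ and $\Omega:=\Epi(F',L)$. The group $\Aut(L)$ acts freely on $\Omega$, and \textit{orbit} will always refer to this action. Two homomorphisms to $L$ are \textit{congruent} if they agree modulo $M$.

Let $P$ be the group of permutations of $\Omega$ induced by small automorphisms of $F'$. Its elements commute with $\Aut(L)$. For points in distinct orbits, we write $(\rho_1\,\cdots\,\rho_l)$ for the product of the cycles $(\gamma\rho_1\,\cdots\,\gamma\rho_l)$ over all $\gamma\in\Aut(L)$.

\begin{lemma}\label{lem:cycles}
The group $P$ contains $(\rho_1\,\rho_2\,\rho_3)$ for any three congruent points in distinct orbits.
\end{lemma}

\begin{proof}
Let $A$ be free, $\rho\in\Epi(A,L)$ and $\mu\in M$. There is an $n\in N(A)$ with $\rho(n)=\mu$ which is killed by all homomorphisms $A\to L$ outside the orbit of $\rho$. Indeed, for any surjection $\rho'$ outside that orbit we have $\rho(\ker\rho')\supseteq M$. As $M$ is perfect, the iterated commutator of $N(A)$ with all these kernels maps onto $M$.

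Now suppose that $F'=A*\langle b\rangle*\langle c\rangle$ and that $\rho\in\Omega$ satisfies $\rho(A)=L$. The points which agree with $\rho$ on $A$ lie in distinct orbits, and form a copy of $L\times L$ with coordinates given by the values at $b$ and $c$. By the first paragraph, $P$ contains an element which multiplies the first coordinate by a given $\mu\in M\setminus\{1\}$ along the row through $\rho$, and fixes everything outside the orbits of that row. There is a similar element for the column through $\rho$. The row and the column meet only in $\rho$, so a suitable commutator is $(\rho\,\rho'\,\rho'')$. Here $\rho'$ and $\rho''$ are arbitrary points congruent to $\rho$ which differ from it exactly at $b$ and exactly at $c$, respectively. We call $\rho$ and $\rho'$ \textit{adjacent} in this situation.

Each congruence class is connected under adjacency. To see this, choose a basis $b_1,b_2,\ldots$ of $F'$ such that the members of the class send $b_j$ into $M$ for all $j>d$. Each of two given members is surjective on some set of at most $d$ basis elements. Choose a set $J$ of $d$ indices greater than $d$ which avoids both sets. By adjacent steps we can arrange that the two points agree on $J$, with values that exhaust $M$. The values at the other $b_j$ with $j>d$ can then be changed freely within $M$. So can the value at $b_i$ with $i\le d$, within its coset: use the basis in which some $b_j$ with $d<j\notin J$ is replaced by $b_jb_i$, and afterwards restore the value at $b_j$.

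Fix a congruence class and a point $\rho$ in it, together with a decomposition as in the second paragraph. Let $\Sigma$ be the set of points in the class which agree with $\rho$ on $A$. It has $|M|^2\ge3600$ elements. The $3$-cycles already found generate the alternating group on $\Sigma$, since their supports form a connected system.

Call a point $\tau$ of the class \textit{linked} if $(\tau\,\sigma\,\sigma')\in P$ for all distinct $\sigma,\sigma'\in\Sigma$ outside the orbit of $\tau$. Conjugating by the alternating group shows that it is enough to check this for one pair. Points of $\Sigma$ are linked. If $\tau$ is linked and $(\tau\,\tau'\,\tau'')\in P$, then conjugating by this cycle, with $\sigma,\sigma'$ outside its support, shows that $\tau'$ is linked. By connectivity all points are linked.

Finally, choose six points $\sigma_j,\sigma_j'\in\Sigma$ outside the orbits of $\rho_1,\rho_2,\rho_3$. Conjugating $(\sigma_1\,\sigma_2\,\sigma_3)$ by $\prod_j(\sigma_j\,\rho_j\,\sigma_j')$ gives $(\rho_1\,\rho_2\,\rho_3)$.
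\end{proof}

\noindent Let $\beta\in\Aut(L)$ act trivially on $L/M$. For a surjection $\rho$ onto $L$, let $\tw(\rho,\beta)$ be the permutation which sends $\gamma\rho$ to $\gamma\beta\rho$ for all $\gamma\in\Aut(L)$ and fixes the other orbits. For congruent $\rho,\rho'\in\Omega$ in distinct orbits,
\begin{equation}\label{eq:twist}
\tw(\rho,\beta)^{-1}\tw(\rho',\beta)=(\rho\ \rho')(\beta\rho\ \rho')\in P.
\end{equation}
Indeed, inserting $(\rho'\ \rho'')^2$, for a congruent point $\rho''$ in a third orbit, writes this element as a product of two $3$-cycles.

The automorphism $e$ fixes the non-surjective homomorphisms $F\to L$. It permutes $\Epi(F,L)$ equivariantly, moving each point to a congruent one. This permutation is a product of transpositions $(\eta\ \eta')$ of congruent points and of twists $\tw(\eta,\beta)$ with $\beta$ of prime power order. Say that a permutation of $\Omega$ \textit{covers} a permutation of $\Hom(F,L)$ if restriction to $F$ intertwines them. It remains to cover each transposition and each twist by an element of $P$. We write points of $\Omega$ as pairs $(\eta,\tau)$, with $\tau\in\Hom(T,L)$.

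The transposition $(\eta\ \eta')$ is covered by the product over all $\tau$ of $((\eta,\tau)\ (\eta',\tau))$. Multiply each factor by $((\eta,\tau)\ (\eta,\tau'))$, for some $\tau'\ne\tau$ congruent to $\tau$. The new factors cover the identity, and each product is a $3$-cycle, which lies in $P$ by Lemma \ref{lem:cycles}.

The twist $\tw(\eta,\beta)$ is covered by the product over all $\tau$ of $\tw((\eta,\tau),\beta)$. Suppose first that the order of $\beta$ is a power of a prime dividing $|M|$. Each congruence class of the $\tau$ has $|M|^k$ members, which is a multiple of this order. So the product lies in $P$ by \eqref{eq:twist}.

Suppose instead that $\beta\ne1$ has order a power of a prime not dividing $|M|$. Then $\beta$ has a fixed point in each coset of $M$, so $\eta$ is congruent to some $\eta_0$ with $\beta\eta_0=\eta_0$. This $\eta_0$ is not surjective, but it maps onto $L/M$. Since $k\ge|M|$, each $\tau$ is congruent to some $\tau_0$ for which $(\eta_0,\tau_0)$ is surjective. The twist $\tw((\eta_0,\tau_0),\beta)$ covers the identity. Multiplying the factor indexed by $\tau$ by its inverse gives an element of $P$, by \eqref{eq:twist}.

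This finishes the last case, and with it the proofs of Proposition \ref{prop:small} and Theorem \ref{thm:lifting}. \qed

\end{document}
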